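# A computer-free proof that the ice-ray is the densest packing of regular pentagons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hales and Kusner proved, with extensive computer assistance, that congruent regular pentagons pack the plane with density at most $(5-\sqrt5)/3$, and that exactly one periodic packing attains this bound. We prove both statements by hand, from one inequality for three pentagons.

## 1. Introduction

**Theorem 1** (Hales–Kusner [4]). *Every packing of congruent regular pentagons in the plane has upper density at most $(5-\sqrt5)/3$. Up to similarity, the pentagonal ice-ray is the only periodic packing with this density.*

**Earlier work.** The bound was conjectured by Henley [5] and by G. and W. Kuperberg [7], who proved it for double lattices. Local optimality is due to Kusner and to Kallus and Kusner [6]. Oliveira and Vallentin [8] obtained the bound $0.98103$.

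To my knowledge, [4] is the only previous proof of Theorem 1. It groups Delaunay triangles into clusters of up to four and solves the resulting optimization problems by interval arithmetic. This takes about 5000 lines of code and 60 hours of computation.

**What is new.** We give an explicit antisymmetric function $f(X,Y)$ of two pentagons. After area $f$ is transferred across each edge, *every single triangle* with short edges has at least the required area (Theorem 2). The proof has five cases and uses only elementary trigonometry. It needs no clusters, deformations, saturation or computer, and it uses no result of [4]. The decimals below are rounded values of explicit constants.

The use of Delaunay triangles and the words "pointer" and "receptor" come from [4]. Correction terms that cancel in the sum are a standard device; see [1, 3, 6].

**Conventions.** Pentagons are regular, of side $2$. Put
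$$S=\sin36^\circ=0.58778\ldots,\qquad c=\sin72^\circ=0.95105\ldots,\qquad \lambda=S/c=2\sin18^\circ=0.61803\ldots$$
The inradius is $\rho=\cot36^\circ=1.37638\ldots$, the circumradius is $R=1/S$, and the area is $5\rho$. We often use
$$\cot72^\circ=\tan18^\circ=R-\rho<0.325,\qquad S\cot72^\circ=\tfrac12(1-\lambda),\qquad S/2>0.293 .$$
Write $o_X$ for the centre of $X$, $\langle\phi\rangle=(\cos\phi,\sin\phi)$, and $[p_1\dots p_n]$ for the signed area of a closed polygon. Angles are in radians when they are differentiated or used as numbers.

Let $\Pi$ be the pentagon with centre $0$ and a vertex at $(0,R)$. The *ice-ray* [2, 7] consists of the translates of $\Pi$ and of $(3\cos36^\circ,2R-3S)-\Pi$ by the lattice with basis $(0,\rho+R)$, $(6\cos36^\circ,0)$. Its area per pentagon is $2a_*$, where
$$a_*=\tfrac12(5\rho+S)=3.7348\ldots,\qquad \frac{5\rho}{2a_*}=\frac{5-\sqrt5}{3}.$$

## 2. Two pentagons

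Let $X,Y$ have disjoint interiors. Put $D=o_Y-o_X$ and $d=|D|\ge2\rho$. The pair is *short* if $d<3.6$.

Consider ten unit vectors: the outward side normals of $X$ and the inward side normals of $Y$. Choose one nearest in direction to $D$. Its pentagon is the *receptor*, and the other pentagon is the *pointer*. Next choose a vector of the pointer nearest to the first vector. Break ties once for each unordered pair. The chosen vectors $n_X,n_Y$ belong to the *facing sides*. Let $\alpha\in[-36^\circ,36^\circ]$ be the angle from $n_X$ to $n_Y$, and put
$$\delta=|\alpha|,\qquad q=\sin\delta,\qquad z=q/S,\qquad t=\delta/36^\circ .$$
Then $t\le z\le1.07t$.

We regard $XY$ as an edge of a triangle lying to its left. The left endpoints $v_X,v_Y$ of the facing sides are the *inner vertices*. The edge is *outward* if $\alpha>0$, so that the wedge between the facing sides opens to the right. It is *inward* if $\alpha<0$.

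Let $\omega$ be the angle from $D$ to the bisector of $n_X,n_Y$, and put $\omega_X=\omega$, $\omega_Y=-\omega$. The ten vectors are spaced alternately by $\delta$ and $72^\circ-\delta$, so $|\omega|\le36^\circ$. The receptor of an outward edge, or the pointer of an inward edge, is said to *lead*. Its $\omega$ is nonnegative. When $\alpha=0$, we may call the edge either outward or inward, naming the receptor so that this stays true.

After an isometry, the receptor has centre $0$ and facing side from $(\rho,1)$ to $(\rho,-1)$. The pointer's facing side starts at its *tip* $(\rho+\sigma,1-x)$ and has direction $(\sin\delta,-\cos\delta)$. This defines $\sigma$ and $x$. On an outward edge the inner vertices are $(\rho,1)$ and the tip. On an inward edge they are the other two endpoints. The pointer has centre $(w+\sigma,-\tau)$, where
$$w=\rho(1+\cos\delta)+q=\rho+R\cos(36^\circ-\delta),\qquad \tau=x-2+2\theta(\delta)=(w+\sigma)\tan\left(|\omega|-\tfrac\delta2\right),\tag{1}$$
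and
$$\theta(\alpha)=\frac{1+\cos\alpha-\rho\sin\alpha}{2}=\frac{S+\sin(36^\circ-\alpha)}{2S}.$$
Concavity of $\theta$ and the bound $1-\cos\delta\le q\tan18^\circ$ give
$$\theta(\delta)\ge1-\tfrac t2\ge1-\tfrac z2,\qquad \theta(-\delta)=1+\cos\delta-\theta(\delta)\ge1+\tfrac{\lambda z}2 .\tag{2}$$
With $\chi=36^\circ-\delta/2$ we also have
$$w=2R\cos\tfrac\delta2\cos\chi,\qquad \theta(\delta)=R\cos\tfrac\delta2\sin\chi,\qquad 1-\theta(\delta)=R\sin\tfrac\delta2\cos\chi.\tag{3}$$

**Lemma 1.**

(a) *We have $\sigma\ge0$ and $-\sigma\tan\frac\delta2\le x\le2+\sigma\tan\chi$. Hence $0\le\sigma\cos\delta+(2-x)q\le2q+\sigma$.*

(b) *On an inward edge, $v_Y-v_X$ has component $2q+\sigma$ along the receptor's normal, and $\sigma\cos\delta+(2-x)q$ along the pointer's.*

(c) *For a short pair, $\sigma\le0.848-0.324z$, $|x-1|\le1.22$, and $q(x-2)\le0.07$.*

*Proof.* The side normals of the polygon $(X-o_X)-(Y-o_Y)$ are our ten vectors, and its support function equals $w$ at each. Since $D$ is not an interior point, $\sigma\ge0$. The bounds on $x$ follow from (1), (3) and $0\le|\omega|\le36^\circ$. Part (b) is read from the coordinates.

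For (c), use $\sigma<3.6-w$ and $w\ge2\rho+0.324z$. Then $-x\le(0.848-0.324t)\,0.325t<0.22$. Also
$$x-2=\tau-2\theta(\delta)\le(3.6-2R\cos18^\circ)\sin\chi\le0.364\sin\chi<0.22 .$$
Finally, $q\sin\chi\le2\sin\frac\delta2\sin\chi\le2\sin^218^\circ<0.191$. ∎

**The transfer.** Define
$$e=\begin{cases}\theta(\alpha)\sigma-qx&\text{on an outward edge,}\\ \theta(\alpha)\sigma+2q&\text{on an inward edge,}\end{cases}$$
$$f(X,Y)=[o_Xv_Xv_Yo_Y]+\rho+e+\left(S-\frac\rho2\right)\frac{\alpha}{36^\circ}.$$
Reflecting the plane and reversing the edge leaves $\alpha$, $e$ and $f$ unchanged.

**Lemma 2.** *We have $f(Y,X)=-f(X,Y)$. If $\delta=0$, then $f=0$. If $\delta=36^\circ$, both choices of the pointer's facing side give the same $f$. For a short pair,*
$$|f|\le\min\{0.16(d^2-4\rho^2),\ 0.52\}.$$

*Proof.* Reversal changes the sign of $\alpha$. The two values of $e$ add up to $(1+\cos\delta)\sigma+(2-x)q$, the area of the quadrilateral spanned by the facing sides. The two bracket terms add up to the negative of this area, minus $2\rho$. This proves antisymmetry.

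On an outward edge, the coordinates give $f=(1-x)p+m$, where
$$p=\tfrac12\bigl(q+\rho(1-\cos\delta)\bigr),\qquad m=\tfrac\rho2(1-\cos\delta)+\bigl(\tfrac{\rho^2}2-1\bigr)q+\bigl(S-\tfrac\rho2\bigr)t .$$
Here $p(0)=m(0)=m(36^\circ)=0$. At $\delta=36^\circ$, changing the facing side replaces $x$ by $2-x$ and exchanges outward with inward, so $f$ is unchanged.

As functions of $\delta$, $p$ is convex and $0<m''<0.72$. Thus $0\le p\le0.426t$ and $-0.143\,t(1-t)\le m\le0$. Lemma 1(c) now gives $|f|\le0.52$.

Next, $1-x=-\tau+\sin(36^\circ-\delta)/S$ and $p|\tau|\le0.16\tau^2+p^2/0.64$. Hence
$$|f|\le p|\tau|+0.456\,t(1-t)\le0.16\tau^2+0.284\,t+0.172\,t(1-t).$$
Since $(w^2)''\le2-4\rho^2$, we have $w^2-4\rho^2\ge1.89\,t+1.1\,t(1-t)$. The remaining bound follows from $d^2\ge w^2+\tau^2$. ∎

## 3. The key inequality implies Theorem 1

An *ice-ray triple* consists of pentagons $X,Y,Z$ placed as follows. The pentagon $X$ is a translate of $Y$ with a vertex at the midpoint of a side of $Y$. The pentagon $Z$ lies flush against both, with a vertex at the midpoint of a side of $X$ issuing from that vertex. The three enclose a triangular hole with sides $1,1,\lambda$.

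**Theorem 2.** *Let $A,B,C$ be non-overlapping pentagons in counterclockwise order, with all three pairs short. Then*
$$\Delta:=[o_Ao_Bo_C]+f(A,B)+f(B,C)+f(C,A)-a_*\ge0,$$
*with equality only for an ice-ray triple.*

As motivation for $f$, slide an ice-ray triple so that its hole has legs $x$ and area $Sx^2/2$. The transfer is designed to make $\Delta=S(x-1)^2/2$ along this family.

*Proof of Theorem 1.* The pentagons of any packing that lie inside a square can be repeated periodically. Since the plane can be tiled by arbitrarily large squares, it suffices to treat periodic packings.

Take a periodic Delaunay triangulation of the centres, and break ties periodically. There are two triangles per pentagon. For a side of a triangle, let $d$ be its length and $\pi/2-\beta$ the opposite angle. Then $\sum\beta=\pi/2$, and the triangle has area $\sum\frac14d^2\tan\beta$.

Give a short side, oriented counterclockwise, the weight $\frac14d^2\tan\beta+f$. Give every other side the weight $3.24\beta$. Across a short edge the transfers cancel. Across any edge the Delaunay property gives $\beta+\beta'\ge0$, so for $d\ge3.6$,
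$$\tfrac14d^2(\tan\beta+\tan\beta')\ge3.24(\beta+\beta').$$
Thus the total weight in a period is at most the total area.

A triangle with three short sides has weight at least $a_*$, by Theorem 2. We show that every other triangle has weight greater than $a_*$. A short side has $\beta>0$, since $3.6^2<8\rho^2$. The function
$$\Phi(y)=\min_{0\le\beta<\pi/2}(y\tan\beta-3.24\beta)=\sqrt{y(3.24-y)}-3.24\arccos\frac{\sqrt y}{1.8}$$
is concave and increasing on $[\rho^2,3.24]$. It satisfies $\Phi(\rho^2)>-0.673$ and $\Phi(\rho^2+0.8125)>-0.153$. Therefore
$$\Phi(d^2/4)\ge-0.673+\min\{0.16(d^2-4\rho^2),\,0.52\}.$$
By Lemma 2, a short side has weight at least $3.24\beta-0.673$. A triangle with at most two short sides therefore has weight at least $1.62\pi-1.346>3.74>a_*$. This proves the density bound.

In an optimal periodic packing, every Delaunay triangle must come from an ice-ray triple. The three pairs in such a triple have different centre distances: $\rho+R$, $\sqrt{4\rho^2+1}$ and $\sqrt{4\rho^2+\lambda^2}$. No pair is symmetric in the perpendicular bisector of its centres. So a pair, together with the side on which the triangle lies, determines the third pentagon. Crossing edges one at a time, we see that one triple determines the whole packing. Hence every optimal periodic packing is congruent to the ice-ray. ∎

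## 4. Proof of Theorem 2: the five cases

The triangle of centres has sides in $[2\rho,3.6)$, so it is acute. Each angle $\phi$ satisfies $\sin\frac\phi2<1.8/(2\rho)$ and, by the law of sines, $\sin\phi>(2\rho/3.6)\sin60^\circ$. Thus $36^\circ<\phi<81.7^\circ$.

At a pentagon $X$, distinguish the two edges by a prime. The angle between the outward normals of its two facing sides is
$$72^\circ k_X=\angle X-(\omega_X+\omega_X')+\tfrac12(\alpha+\alpha'),\tag{4}$$
with $k_X$ an integer. Hence $k_X\in\{0,1,2\}$.

- If $k_X=1$, the two inner vertices of $X$ coincide.
- If $k_X=2$, they are the ends of the side between the facing sides.
- If $k_X=0$, the facing sides coincide and the inner vertices are the ends of that side. By (4), $X$ then leads on at least one edge.

Summing (4) gives $\sum\alpha=72^\circ\sum k-180^\circ$. If this is $\pm108^\circ$, then every $\delta$ is $36^\circ$, and we change one facing side using Lemma 2. So we may assume that $\sum k$ is $3$ or $2$, with $\sum\alpha=36^\circ$ or $-36^\circ$ respectively.

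The pattern $k=(2,0,0)$ cannot occur. At the pentagon $X$ with $k_X=2$ we would have $\alpha+\alpha'\le0$. Then (4) gives $\angle X\ge72^\circ$ and $|\omega|,|\omega'|>26.3^\circ$. The function $w-3.065\cos(26.3^\circ-\delta/2)$ is concave in $\delta$, and positive at $0$ and $36^\circ$. By (1), both edges at $X$ are longer than $3.065$. Thus $\sin\frac12\angle X<1.8/3.065<S$, a contradiction.

Let $G$ be the closed polygon through the inner vertices of $AB,BC,CA$, in order. The triangle formed by $o_X$ and the two inner vertices of $X$ has signed area $(k_X-1)\rho$. So
$$[o_Ao_Bo_C]+\sum[o_Xv_Xv_Yo_Y]=[G]+\rho\sum(k_X-1),$$
and the definition of $f$ gives
$$\Delta=[G]+\sum e+\begin{cases}S/2&\text{if }\sum k=3,\\-3S/2&\text{if }\sum k=2.\end{cases}\tag{5}$$
We will also use the following identity, for $\phi_i\in[-36^\circ,36^\circ]$ with $\phi_1+\phi_2+\phi_3=36^\circ$:
$$\sum\sin\phi_i-S=4\prod\sin(18^\circ-\phi_i/2)\ge0.\tag{6}$$

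If $\sum k=3$, call the edges with $\alpha=0$ outward. Then at most one edge is inward. If $\sum k=2$, call them inward. Then at most one edge is outward. Up to relabelling and reflection, the following list is exhaustive.

| Case | $(k_A,k_B,k_C)$ | Condition |
|---|---|---|
| 1 | $(1,1,1)$ | all edges are outward |
| 2a | $(1,1,1)$ | one edge at $A$ is inward, and $A$ is pointer on the other |
| 2b | $(0,1,1)$ | $BC$ is outward |
| 3a | $(1,1,1)$ | $BC$ is inward, and $A$ is pointer on both its edges |
| 3b | $(0,1,1)$ | $BC$ is inward, and $A$ is pointer on an outward edge |
| 4 | $(0,1,1)$ | $BC$ is inward, and $A$ is pointer on no outward edge |
| 5 | $(0,2,1)$ | none |

**A common formula for Cases 2 and 3.** Here $A$ is pointer on an edge, *edge 1*, which is outward in subcase (a) and inward in subcase (b). Of the other two edges, call the outward one *edge 2* and the inward one *edge 3*. Let $v_A$ be the tip on edge 1; it is the inner vertex of $A$ on its other edge. Then
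$$\Delta=\tfrac S2+2Sb+[v_Av_Bv_C]-q_1x_1-q_2x_2+\sum_{i=1}^3\theta_i\sigma_i .\tag{7}$$

In (a), this is (5), with $b=z_3$ and $\theta_i=\theta(\alpha_i)$.

In (b), $[G]$ equals $[v_Av_Bv_C]$ minus a triangle based on the facing side of $A$. By Lemma 1(b), that triangle has area $\sigma_1\cos\delta_1+(2-x)q_1$. So (7) holds with the changed meanings
$$b=z_1+z_3-1,\qquad x_1=2-x,\qquad \theta_1=1-\theta(\delta_1).$$

In both subcases, for $i=1,2$, the receptor's inner vertex lies inward of the tip by the signed distance $x_i$, measured along the receptor's side. The angle sum and (6) give
$$\text{(a)}\quad b=z_3\le\min(z_1,z_2),\qquad\qquad\text{(b)}\quad z_2\le b\le\min(z_1,z_3).\tag{8}$$

## 5. Cases 1 and 2: three lines

**Lemma 3.** *Let $v_1,v_2,v_3$ be points and $\nu_1,\nu_2,\nu_3$ unit vectors. Suppose that the angle from $\nu_i$ to $-\nu_{i-1}$ is $\gamma_i>0$, with $\sum\gamma_i=180^\circ$. Write $(v_{i+1}-v_i)\cdot\nu_i=h_i+h_i'$ in any way. Then*
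$$[v_1v_2v_3]+\sum\frac{h_i-h_i'}2\,\nu_i\times(v_{i+1}-v_i)\ \ge\ K:=\sum\frac{2h_ih_{i-1}'-(h_i^2+h_{i-1}'^{\,2})\cos\gamma_i}{2\sin\gamma_i}.$$
*Equality requires the lines $\ell_i=\{p:(p-v_i)\cdot\nu_i=h_i\}$ to be concurrent.*

*Proof.* The left side is the signed area of the closed path that goes from each $v_i$ perpendicularly to $\ell_i$, along $\ell_i$, and then perpendicularly to $v_{i+1}$. This path splits into three quadrilaterals, whose signed areas are the terms of $K$, and the triangle formed by the lines. That triangle has side vectors $s\sin\gamma_{i+2}\,\nu_i^\perp$ for some real $s$. Its signed area is $\frac12s^2\prod\sin\gamma_i\ge0$. ∎

We say that $h_i$ and $h_i'$ are attached to the ends $v_i$ and $v_{i+1}$ of edge $i$. On an edge contributing $-qx$ to $\Delta$, we make the *standard choice*: use the receptor's normal, attach $\sigma/2+q$ to the receptor, and attach $\sigma/2-q$ to the pointer. The corresponding term on the left of Lemma 3 is then exactly $-qx$.

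In this section all $\gamma_i$ lie in $[36^\circ,72^\circ]$. For an edge with angles $\gamma,\gamma'$ at its ends, put $g=\sqrt{S(\cot\gamma+\cot\gamma')}$. If edges $i,j$ meet at the angle $\gamma$, then $g_ig_j=S/\sin\gamma$.

**Lemma 4.** (a) *If the angle opposite an edge is $72^\circ-36^\circ t$, then $g\le1-\lambda t/2\le1$.*

(b) *Suppose that the vertices $A,M,N$ have angles $36^\circ+\mu$, $72^\circ-\mu$, $72^\circ$. Then $g_{MN}+g_{AN}\le1+\lambda$. For $0\le\eta\le\mu$,*
$$g_{MN}\bigl(\sin\mu-\sin(\mu-\eta)\bigr)\le S-\sin(36^\circ-\eta),$$
*and this is strict unless $\eta=0$ or $\mu=36^\circ$.*

*Proof.* (a) Convexity of the cotangent gives $g^2\le S\bigl(\cot72^\circ+\cot(36^\circ+36^\circ t)\bigr)\le1-\lambda t$.

(b) The numbers $g_{MN},g_{AN}$ are at most $1$ and have product $\lambda$. This gives the first claim. Next, $g_{MN}^2=\lambda\sin(36^\circ+\mu)/\sin(72^\circ-\mu)$ has logarithmic derivative at least $2\cot54^\circ\ge2\tan\mu$. So $g_{MN}\cos\mu$ increases with $\mu$, and
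$$g_{MN}\le\frac{\cos36^\circ}{\cos\mu}\le\frac{\cos(36^\circ-\eta/2)}{\cos(\mu-\eta/2)}.$$
The last step is strict if $\eta>0$ and $\mu<36^\circ$. Multiply by $2\sin\frac\eta2\cos(\mu-\frac\eta2)$. ∎

If the numbers attached to each edge $i$ are $\pm q_i$, then
$$K=-\tfrac S2\sum g_i^2z_i^2+S\sum_{i<j}\pm\, g_ig_jz_iz_j,\tag{9}$$
where each sign is that of the product of the two numbers at the common vertex.

If we add $s_i/2\ge0$ to both numbers on each edge $i$, then $K$ changes by at least
$$\sum s_i\Bigl(K_i-\frac{s_i}{8S}\Bigr),\qquad K_i=\frac12\sum_{\text{ends of }i}\frac{h^*-h\cos\gamma}{\sin\gamma}.\tag{10}$$
Here $h$ is the number of edge $i$ at that end, and $h^*$ is the other number there. Note that $\sigma_i/(8S)<0.181$.

### Case 1

Make the standard choice on all edges, so that $\Delta\ge S/2+\sum\theta(\delta_i)\sigma_i+K$. The angle $\gamma$ at a pentagon is $72^\circ$ minus the sum of $\delta$ over the edges on which it is pointer. Since $\sum\delta_i=36^\circ$, the angle at the receptor of edge $i$ is at least $36^\circ+\delta_i$. Also
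$$q_i\cot(36^\circ+\delta_i)\le\frac{\sin(36^\circ+2\delta_i)-S}{2S}<0.36 .$$
Hence, at $\sigma_1=\sigma_2=\sigma_3=0$,
$$\theta(\delta_i)+K_i\ge1-\tfrac12(z_1+z_2+z_3)-0.18>0.28 .$$
By (9) and (10),
$$\Delta\ge\tfrac S2(1-\Lambda^2)+0.09\sum\sigma_i,\qquad\Lambda=\sum\pm g_iz_i ,$$
where the sign records whether the edge runs from pointer to receptor or the reverse. We show that $|\Lambda|\le1$.

Suppose that each pentagon is pointer once. Then the signs agree, and Lemma 4(a) gives $|\Lambda|\le\sum z_i-0.309\sum_{i<j}t_it_j$. By (6),
$$\sum z_i-1\le\frac4S\Bigl(\frac\pi{10}\Bigr)^3\prod(1-t_i)\le0.212\sum_{i<j}t_it_j .$$
So $|\Lambda|\le1$.

Otherwise, let $A$ be pointer twice, $M$ once, and $N$ never. Lemma 4(b) applies with $\eta=\mu=\delta_{MN}$ and gives $z_{AM}+g_{MN}z_{MN}\le1$. The term of $AN$ has the opposite sign to the other two, so again $|\Lambda|\le1$.

Thus $\Delta\ge0$. Equality forces all $\sigma_i=0$ and $\{\delta_i\}=\{36^\circ,0,0\}$.

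### Case 2

Let $M$ and $N$ be the pointer and receptor of edge 2, which is $BC$. Make the standard choice on edges 1 and 2. On edge 3, use the normal of the pentagon other than $A$, and attach equal numbers $r/2$ to the two ends. By Lemma 1, $0\le r\le2q_3+\sigma_3$. The angles are those of Lemma 4(b), with $\mu=\delta_2$.

At $\sigma_2=0$ we have $K_2\ge\frac12q_2(\cot\gamma_M-\cot72^\circ)\ge0$. Also $\theta_2\ge\frac12$. So (7) and (10) give
$$\Delta\ge F(r)+0.3\sigma_2+\theta_3\sigma_3,\qquad F(r)=\tfrac S2+2Sb+\theta_1\sigma_1+K\big|_{\sigma_2=0}.$$

**Step 1: $\sigma_1=0$ and $r=2q_3$.** Put $\Lambda=\sum g_iz_i$ and $y=\min(b,z_2)$. We have
$$z_1+z_3+g_2z_2\le1+b+g_2y.\tag{11}$$
In (a) this is Lemma 4(b) with $\eta=\delta_2-\delta_3=36^\circ-\delta_1$. In (b) it is an equality. Since $z_{AN}\ge b\ge y$, it follows that
$$\Lambda\le1+b+(g_2+g_{AN}-1)y\le1+b+\lambda y .$$
In (9), only the sign at $N$ is positive. Hence
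$$-\tfrac2SK=\Lambda^2-4\lambda z_2z_{AN}\le1+2(b+\lambda y)+(b-\lambda y)^2\le1+3.382\,b .$$
For the last inequality, use convexity in $y\in[0,b]$ and $b\le1$. Thus $F\ge0.181\,b$.

**Step 2: any $\sigma_1$, and $r=2q_3+s$ with $0\le s\le\sigma_3$.** At the point considered in Step 1,
$$K_3\ge-\frac\Lambda2,\qquad K_1\ge\frac{q_3+q_1\cos\gamma_A}{\sin\gamma_A}-\frac\Lambda2,\qquad \Lambda\le1+(1+\lambda)b .$$
By (2) and (8), $\theta_3+K_3\ge(1-b)/2$.

In (b), $\gamma_A=\delta_1+\delta_3$, so the fraction equals $\cos\delta_1$. Since $\theta_1+\cos\delta_1=\theta(-\delta_1)$, we also get $\theta_1+K_1\ge(1-b)/2$. In (a),
$$\theta_1+K_1\ge1-\tfrac{z_1}2+\lambda b+\tfrac{1-\lambda}2z_1-\tfrac\Lambda2\ge\tfrac{1-\lambda}2(1-b)\ge0.19(1-b).$$

Both $\sigma_1$ and $s$ are at most $0.848-0.324b$. After division by $8S$, they are at most $0.181(1-b)+0.112b$. Now (10) gives
$$F(r)+\theta_3s\ge0.181b+\sigma_1\bigl(0.009(1-b)-0.112b\bigr)+s\bigl(0.319(1-b)-0.112b\bigr).$$
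The second term is at least $-0.095b$. The third is negative only if $b>0.74$. In that event $s<0.61$, so the term is at least $-0.069b$. Therefore $F(r)+\theta_3s\ge0.017b$, and $\Delta\ge0$.

Equality forces $b=0$, all $\sigma_i=0$, and $\Lambda=1$. Then $\{\delta_i\}=\{36^\circ,0,0\}$. In (a) this follows from strictness in Lemma 4(b). In (b) it follows from (6) and (8).

**Step 3: $0\le r<2q_3$.** The function $F$ is concave, and $F(2q_3)\ge0$ by Step 2. So $\Delta>0$ will follow from $F(0)>0$. At $r=0$,
$$K\ge-\frac{(q_1+\sigma_1/2+g_2q_2)^2}{2S}+q_1\sigma_1\cot72^\circ .$$
Put $u=1$ in (a) and $u=z_1$ in (b). By (11), $z_1+g_2z_2\le u+b$. Moreover,
$$\theta_1+q_1\cot72^\circ\ge0.69-0.81(1-u).$$
In (a) this follows from (2). In (b) it follows from $\sin(36^\circ-\delta_1)\le(S-q_1)/\cos36^\circ$. Using $(u+b)^2\le(1+b)^2-(1-u)$ and $\sigma_1\le0.848-0.324b$, we obtain
$$F(0)\ge b\Bigl(S-\frac{Sb}2-\frac{\sigma_1}2\Bigr)+(1-u)\Bigl(\frac S2-0.31\sigma_1\Bigr)\ge0.03(b+1-u)=0.03z_3>0 .$$

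### Equality in Cases 1 and 2

Here all $\sigma_i=0$, the $\delta_i$ are $36^\circ,0,0$, and the lines $\ell_i$ are concurrent. Let $XY$ be the $36^\circ$ edge, with $Y$ the pentagon whose normal was used on it. Let $Z$ be the third pentagon.

The angles $\gamma$ at $Y$ and $Z$ are angles between side normals of one pentagon, so both equal $72^\circ$. The two lines of flush contact and the side line of $Y$ therefore form a triangle with angles $36^\circ,72^\circ,72^\circ$. Its corners are vertices of $X,Y,Z$ respectively. Concurrency says that this vertex of $Z$ lies at distance $S$ outside the side line of $Y$. So the triangle has legs $1$, and we have an ice-ray triple.

## 6. Cases 3, 4 and 5: a cross product

Fix $\nu=\langle\psi\rangle$ and angles $\gamma_B,\gamma_C\in(0,180^\circ)$. For vectors $P,Q$, put
$$U=-P\cdot\nu,\qquad V=Q\cdot\nu,\qquad h_B=P\cdot\langle\psi+\gamma_B\rangle,\qquad h_C=Q\cdot\langle\psi+180^\circ-\gamma_C\rangle .$$
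Expanding in the frame $\nu,\nu^\perp$ gives
$$Q\times P=\Gamma UV+\frac{Vh_B}{\sin\gamma_B}+\frac{Uh_C}{\sin\gamma_C},\qquad\Gamma=\cot\gamma_B+\cot\gamma_C .\tag{12}$$

### Case 3

Apply (12) to $P=v_B-v_A$ and $Q=v_C-v_A$, using the three receptor normals, with $\nu$ pointing from $C$ to $B$. Index the angles $\gamma_B,\gamma_C$ and the numbers $-U,-V$ by their edges $AB,CA$, writing them as $\gamma_i$ and $U_i$ for $i=1,2$. Then
$$\{\gamma_1,\gamma_2\}=\{72^\circ,72^\circ+\delta_3\},\qquad U_1+U_2=2q_3+\sigma_3\ge0,\qquad U_i=\sigma_i\cos\gamma_i-x_i\sin\gamma_i .$$
Since $[v_Av_Bv_C]=-\frac12Q\times P$, formula (7) yields
$$\Delta\ge\frac S2+2Sb-\frac\Gamma2U_1U_2+\sum_{i=1,2}\Bigl(\sigma_i(\theta_i-0.325q_i)+U_i\,\frac{q_i+\sigma_{3-i}/2}{\sin\gamma_i}\Bigr).$$
Here $0\le\Gamma<0.65$. Also $\theta_i\ge0.325q_i$; for edge 1 in (b), use $\theta_1\ge\rho\delta_1/2$.

On an outward edge, $x_i\ge-\sigma_i\tan18^\circ$, so $U_i\le\lambda\sigma_i<0.53$. On edge 1 in (b), $x_1\ge-0.22$, so again $U_1<0.53$. If both $U_i$ are nonnegative, then $\Delta>S/2-0.1>0$.

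Otherwise $-U_i\le U_j<0$, where $\{i,j\}=\{1,2\}$, and
$$\Delta\ge\tfrac S2+2Sb+\sigma_i(\theta_i-0.325q_i)-U_i(q_j+\sigma_i/2)/c .$$
If $i=1$ in (b), then $Sb\ge q_j$, so $\Delta\ge S/2-0.53\cdot0.424/c>0$. If edge $i$ is outward, then
$$\Delta\ge\tfrac S2+\sigma_i\bigl(1-0.692z_i-0.65(S+0.424-0.162z_i)\bigr)\ge\tfrac S2-0.25\sigma_i>0 .$$

### Coordinates for Cases 4 and 5

Use subscripts $B,C,0$ for the edges $AB,CA,BC$, and write $\theta_B=\theta(\alpha_B)$ and so on. In Case 5 we have $\alpha_B+\alpha_C\ge0$, so (4) shows that $A$ leads on both its edges. Thus in both cases $A$ is pointer on no outward edge.

Place $A$ below the horizontal axis, with facing side from $a_-=(-1,0)$ to $a_+=(1,0)$. Let $v_B,v_C$ be the inner vertices of $B,C$ on their edges to $A$. Put
$$P=v_B-a_+,\qquad Q=v_C-a_-,\qquad\text{so that}\quad[a_+a_-v_Bv_C]=-\tfrac12Q\times P .$$
The sides of $B$ and $C$ facing $A$ have inward normals $n_B=\langle90^\circ+\alpha_B\rangle$ and $n_C=\langle90^\circ-\alpha_C\rangle$. Put $\hat e_B=e_B+2\sin\alpha_B$, and define $\hat e_C$ likewise. We will always choose $\psi$ with $-18^\circ-\alpha_C\le\psi\le18^\circ+\alpha_B$. Each of the following facts also has a mirror image.

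**(i)** If $AB$ is inward, then $\hat e_B=\theta_B\sigma_B\ge\sigma_B\ge P\cdot n_B$, by Lemma 1. If $AB$ is outward, then, omitting subscripts,
$$P=(x-2,\sigma),\qquad\hat e=\theta\sigma+(2-x)q,\qquad P\cdot n_B=\sigma\cos\delta+(2-x)q .$$
Lemma 1(a) and (3) then give $\hat e\ge\theta\,P\cdot n_B\ge0$. On either kind of edge, $\hat e_B\ge\theta_B\sigma_B-0.07$ and $P\cdot n_B\le1.7$.

**(ii)** *The direction of $P$ lies in $[54^\circ+\alpha_B/2,\,180^\circ]$, unless $P=0$. Moreover $U\ge-0.347$.*

Indeed, put $\zeta=\langle54^\circ+\alpha_B/2\rangle$. Then $P=o_B-o_A-2R\cos(\alpha_B/2)\,\zeta$. Since $|\omega|\le36^\circ$, we have $\zeta\times P\ge0$. By Lemma 1, $P$ lies in the closed upper half-plane. This gives the first claim. Next, $P\cdot\zeta<3.6-2R\cos18^\circ<0.364$. The vector $\nu$ is at least $18^\circ$ clockwise from $\zeta$, and $\psi\ge-54^\circ$. Hence $P\cdot\nu\le0.364\cos18^\circ<0.347$.

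**(iii)** Let $n=n_C$ if $CA$ is inward, and $n=\langle90^\circ\rangle$ if it is outward. Write $n=\langle\psi+180^\circ-\gamma\rangle$. Then $P\cdot n\ge0$ by (ii), and $Q\cdot n\le\sigma_C$, with equality if $A$ leads on $CA$. Taking both normals in (12) equal to $n$ gives
$$Q\times P=\bigl(V\,P\cdot n+U\,Q\cdot n\bigr)/\sin\gamma .\tag{13}$$

### Case 4

Here $\delta_0=36^\circ+\alpha_B+\alpha_C$, so $\alpha_B,\alpha_C\le\delta_0$. Put $s=q_0-\sin\alpha_B-\sin\alpha_C$. By (6), $S\le s<3S$. Formula (5) gives
$$\Delta=2s-\tfrac{3S}2+\theta_0\sigma_0+\hat e_B+\hat e_C-\tfrac12Q\times P .$$
Let $\nu$ be the receptor's normal on $BC$, pointing from $C$ to $B$. Then $\psi$ is $18^\circ+\alpha_B$ or $-18^\circ-\alpha_C$, and
$$U+V=2\cos\psi-2q_0-\sigma_0 .$$
Use (12) with the normals $n_B,n_C$. Then $\{\gamma_B,\gamma_C\}=\{72^\circ,72^\circ+\delta_0\}$, so both sines are at least $c$ and $0\le\Gamma\le S/c^2<0.65$. By (i) and (2), $\hat e\ge(1-q_0)\max(h,0)$ on both edges at $A$. By symmetry, assume $V\le U$.

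**If $V\ge0.1$,** then $U,V\le1.9-2q_0\le2c(1-q_0)$. So $\hat e_B+\hat e_C$ covers the terms of $\frac12Q\times P$ that contain $h_B,h_C$.

We claim that $\lambda(U+V)\le2s$. For $\psi=-18^\circ-\alpha_C$,
$$\lambda\cos\psi=\sin(\delta_0-\alpha_B)-\sin\alpha_C\le s+1-\cos\delta_0\le s+\lambda q_0,$$
and the other value of $\psi$ is symmetric. It follows that $\Gamma UV\le s^2/S$, and
$$\Delta\ge2s-\frac{3S}2-\frac{s^2}{2S}=\frac{(s-S)(3S-s)}{2S}\ge0 .$$

Equality forces $s=S$, $\delta_0=\sigma_0=0$ and $U=V=c$. By (6) we may then take $\alpha_B=0$ and $\alpha_C=-36^\circ$. Equality also requires $\hat e=h/2$ on both edges at $A$, so $h_B=h_C=0$. Thus $P=(-1,0)$ and $Q=\langle36^\circ\rangle$. This is an ice-ray triple.

**If $0\le V<0.1$,** then $\frac12\Gamma UV\le0.065$ and $U/(2c)\le1-q_0+0.052$. The term containing $h_B$ is still covered. Hence $\Delta\ge S/2-0.065-0.052\cdot1.7>0$.

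**If $V<0$ and $U\le0$,** use (12) with both normals equal to $\langle90^\circ\rangle$. Since $P,Q$ lie in the upper half-plane, $Q\times P\le0$. So $\Delta\ge S/2$.

**If $V<0<U$,** then (13) gives $\frac12Q\times P\le\kappa\sigma_C$, where, by (ii),
$$\kappa=\frac U{2\sin\gamma}\le\frac{\cos\psi-q_0+0.1735}{\sin\gamma}.$$
For $CA$ inward, $\sin\gamma\ge c$, so $\kappa\le1.234$. For $CA$ outward, $\sin\gamma=\cos\psi$ and $|\psi|\le18^\circ+\delta_0$. Then $\kappa\le1.2-q_0$, because $\cos\psi>0.88$ whenever $q_0<0.1735$. In both situations $\kappa\le\theta_C+0.234$. By (i),
$$\Delta\ge S/2-0.234\cdot0.848-0.07>0 .$$

### Case 5

Put $\varepsilon=\alpha_B+\alpha_C=36^\circ-\alpha_0\in[0,72^\circ]$. Take $\psi=-18^\circ-\alpha_C$, so that $\nu$ is the outward normal of the side of $C$ facing $B$. In (iii) we then have $\gamma=72^\circ-\max(\alpha_C,0)$ and $Q\cdot n=\sigma_C$.

The second inner vertex of $B$ is $v_B'=v_B+2\langle108^\circ+\alpha_B\rangle$. Write
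$$W=v_B'-v_C=(2,0)+2\langle108^\circ+\alpha_B\rangle+P-Q=r\nu+\xi\langle\psi+90^\circ\rangle .$$
Then $[G]=H-\frac12Q\times P$, where
$$H=[v_Bv_B'v_C]=r\cos(36^\circ+\varepsilon)+\xi\sin(36^\circ+\varepsilon).$$

**Step 1: the edge $BC$.** By (iii), $W\cdot n\ge2L-\sigma_C$, where
$$L=\begin{cases}\cos(18^\circ+\alpha_B)\ge S&(CA\text{ outward}),\\ \cos(18^\circ+\varepsilon)-q_C\ge\sin(36^\circ+\delta_C)-q_C\ge S-0.225z_C&(CA\text{ inward}).\end{cases}$$
So $W\cdot n>0$, by Lemma 1(c).

If $BC$ were outward with receptor $B$, Lemma 1(a) would put $W$ in the cone of directions $[\psi-90^\circ-\alpha_0,\ \psi-\alpha_0/2]$. This would give $W\cdot n\le0$. Therefore, if $BC$ is outward, its receptor is $C$, and $r=\sigma_0$, $\xi=x_0$. If $BC$ is inward, Lemma 1 gives $r\ge0$. In either event $r\ge0$, which says
$$U+V\le2\cos\psi-2\sin(36^\circ+\varepsilon).\tag{14}$$

From $W\cdot n=\xi\sin\gamma-r\cos\gamma>0$ and $\gamma\le72^\circ$, we get $\xi>0$ and $c\xi-r\cos72^\circ\ge W\cdot n$. Put $j=\sin(\min(\varepsilon,36^\circ))/S$.

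- If $\varepsilon\le36^\circ$, then $H+e_0\ge\xi\bigl(\sin(36^\circ+\varepsilon)-\sin(36^\circ-\varepsilon)\bigr)=jc\xi\ge j\,W\cdot n$.
- If $\varepsilon>36^\circ$, then $H\ge W\cdot n$ and $e_0\ge2\sin(\varepsilon-36^\circ)$.

So (5) gives
$$\Delta\ge\tfrac S2+2E+\hat e_B+\hat e_C-j\sigma_C-\tfrac12Q\times P,\tag{15}$$
where
$$E=jL+\max\bigl(0,\sin(\varepsilon-36^\circ)\bigr)-\sin\alpha_B-\sin\alpha_C .$$

**Step 2: $E\ge-0.031$ if $CA$ is inward, and $E\ge0$ if it is outward.** Substitute $\alpha_B=\varepsilon-\alpha_C$.

- For $CA$ inward, $\varepsilon\le36^\circ$. The bound $L\ge\sin(36^\circ+\delta_C)-q_C$ gives
$$E\ge q_C(1-\cos\varepsilon-\tan18^\circ\sin\varepsilon)\ge S(1-1/c)>-0.031 .$$
- For $CA$ outward and $\varepsilon\le36^\circ$, we have $L\ge\sin(36^\circ+\delta_C)$. So $E\ge q_C(\rho\sin\varepsilon+\cos\varepsilon-1)\ge0$.
- For $CA$ outward and $\varepsilon>36^\circ$, put $\phi=36^\circ-\alpha_B\in[0,36^\circ]$. Then $E\ge2\cos36^\circ\sin\phi-\phi\ge0$.

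**Step 3: the remaining terms.** Put $\kappa=j+U/(2\sin\gamma)$. Since $c-\sin(36^\circ+\varepsilon)\le S(1-j)\le(1-j)\sin\gamma$, inequality (14) gives
$$\kappa\le1+\frac{\cos\psi-c-V/2}{\sin\gamma}.$$
For $CA$ inward, this gives $\kappa\le(1-V/2)/c$. For $CA$ outward, it gives $\kappa\le2-(c+V/2)\sec(18^\circ+\delta_C)$. The tangent line to the secant function at $36^\circ$ shows that $\sec(18^\circ+\delta_C)\ge0.953+0.564t_C$. Using (2) and $V\ge-0.347$, we obtain these upper bounds on $\kappa-\theta_C$:

| | $CA$ inward | $CA$ outward |
|---|---|---|
| $V\le0$ | $0.234$ | $0.26+0.062t_C$ |
| $V>0$ | $0.052$ | $0.094$ |

*Suppose $V\le0$.* By (13) and (15), $\Delta\ge S/2+2E+\hat e_C-\kappa\sigma_C$. For $CA$ inward, this is at least $S/2-0.062-0.199>0$. For $CA$ outward, it is at least
$$S/2-0.07-(0.26+0.062t_C)(0.848-0.324t_C)\ge S/2-0.291>0 .$$

*Suppose $V>0$.* If $CA$ is outward, then $V=(2-x_C)\cos\psi+\sigma_C\sin\psi$ with $\psi<0$, so $x_C<2$. Thus $\hat e_C\ge\theta_C\sigma_C$ on either kind of edge. The table and Step 2 give
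$$2E+\hat e_C-\kappa\sigma_C\ge-0.107 .$$
Apply (12) with the receptor normals of $AB$ and $CA$. Then $h_B=\sigma_B$, $h_C=\sigma_C$, $\gamma_C=\gamma$, and $\gamma_B=108^\circ+\alpha_C+\min(\alpha_B,0)$. Since $\varepsilon\ge0$, we have $\sin\gamma_B\ge\sin\gamma$ and $144^\circ\le\gamma_B+\gamma\le180^\circ$. Hence $0\le\Gamma\le S/\sin^2\gamma$. By (14) and (ii),
$$\frac{U+V}{2\sin\gamma}\le\frac{\cos\psi-S}{\sin\gamma}\le0.434,\qquad\frac V{2\sin\gamma}\le\frac{\cos\psi-S+0.1735}{\sin\gamma}\le0.617 .$$
If $U\ge0$, then $\frac12\Gamma UV\le0.056$ and $V/(2\sin\gamma_B)<\theta_B$. If $U<0$, then $\Gamma UV\le0$ and $V/(2\sin\gamma_B)\le\theta_B+0.117$. In both situations, (i) gives
$$\hat e_B-\tfrac12\Gamma UV-\frac{V\sigma_B}{2\sin\gamma_B}\ge-0.17 .$$
By (15), $\Delta\ge S/2-0.107-0.17>0$.

This completes the proof of Theorem 2, and hence of Theorem 1. ∎

## References

1. N. Bédaride and T. Fernique, *Density of binary disc packings: the 9 compact packings*, arXiv:2002.07168.
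2. D. S. Dye, *A Grammar of Chinese Lattice*, Harvard University Press, 1937.
3. T. C. Hales, *The honeycomb conjecture*, Discrete Comput. Geom. 25 (2001), 1–22.
4. T. Hales and W. Kusner, *Packings of regular pentagons in the plane*, arXiv:1602.07220.
5. C. L. Henley, *Sphere packings and local environments in Penrose tilings*, Phys. Rev. B 34 (1986), 797–816.
6. Y. Kallus and W. Kusner, *The local optimality of the double lattice packing*, Discrete Comput. Geom. 56 (2016), 449–471.
7. G. Kuperberg and W. Kuperberg, *Double-lattice packings of convex bodies in the plane*, Discrete Comput. Geom. 5 (1990), 389–397.
8. F. M. de Oliveira Filho and F. Vallentin, *Computing upper bounds for the packing density of congruent copies of a convex body*, arXiv:1308.4893.
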